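\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Ric}{\textup{Ric}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\diam}{\textup{diam}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iddbar}{\sqrt{-1}\,\partial\bar{\partial}}

\begin{document}

\title[An elementary proof of the collapsing rate]
{An Elementary Proof of the Collapsing Rate of the K\"ahler-Ricci Flow
on Regular Calabi-Yau Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fong and Zhang that, on the total space
of a holomorphic submersion whose canonical class is the pull-back of a K\"ahler
class, the normalized K\"ahler-Ricci flow stays uniformly equivalent to the
linear path of reference metrics. The proof uses the Maximum Principle, the
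Schwarz lemma computation and the mean value inequality on Euclidean balls. It
needs neither Yau's $L^\infty$-estimate nor Moser iteration, and the fibre
average of the potential does not appear.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$, and
let $\pi: X\to\Sigma$ be a holomorphic submersion onto a K\"ahler manifold
$(\Sigma,\omega_\Sigma)$ of dimension $n-r$, where $1\leq r\leq n$. We write
$\omega_\infty=\pi^*\omega_\Sigma$ and suppose that
\begin{equation}\label{class}
[\omega_\infty]=-c_1(X),
\end{equation}
where $c_1(X)$ is the class of the Ricci forms. We take the fibres to be
connected. This costs nothing: in general $\pi$ factors with connected fibres
through a finite unramified cover of $\Sigma$, which leaves $\omega_\infty$
unchanged, and ``fibre'' should then be read as ``component of a fibre''.

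Given a K\"ahler metric $\omega_0$ on $X$, the normalized K\"ahler-Ricci flow
\begin{equation}\label{KRF}
\frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)-\omega_t,
\qquad \omega_t|_{t=0}=\omega_0,
\end{equation}
has a smooth solution for all $t\geq0$, because $-c_1(X)$ is nef \cite{TZ}. The
class $[\omega_t]$ contains the reference metric
\[
\hat\omega_t=e^{-t}\omega_0+(1-e^{-t})\,\omega_\infty .
\]
The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[{Fong-Zhang \cite[Theorem 1.1]{FZ}}]\label{main}
Assume \eqref{class} and let $\omega_t$ solve \eqref{KRF}. There is a constant
$C$, depending only on the fibration, $\omega_0$ and $\omega_\Sigma$, such that
\[
C^{-1}\hat\omega_t\leq\omega_t\leq C\hat\omega_t
\qquad\text{on } X\times[0,\infty).
\]
In particular, $\omega_t$ is uniformly equivalent to $e^{-t}\omega_0$ along the
fibres, and
\[
C^{-1}e^{-t/2}\leq\diam_t(\pi^{-1}(z))\leq Ce^{-t/2}
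\qquad\text{for all } z\in\Sigma,\ t\geq0 .
\]
\end{theorem}

The collapsing of \eqref{KRF} along Calabi-Yau fibres was first studied by Song
and Tian \cite{ST1, ST2}. Fong and Zhang proved Theorem \ref{main} by adapting
Tosatti's argument for Ricci-flat metrics \cite{To1}; see \cite[\S5]{To2} for an
exposition. The later convergence theorems of Tosatti-Weinkove-Yang \cite{TWY}
and Hein-Lee-Tosatti \cite{HLT} take the estimate as an input. That argument,
which is the only one we know of in this generality, has two main stages. First,
the potential is shown to oscillate by $O(e^{-t})$ on each fibre. For this one
derives a Monge-Amp\`ere equation on the fibre and applies Yau's
$L^\infty$-estimate \cite{Y1}, with uniform Sobolev and Poincar\'e constants.
Second, the potential minus its fibre average is used as a barrier for the
metric, and the Laplacian of the average is estimated by pushing forms forward
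to $\Sigma$. When $\Sigma$ is a point the theorem is due to Cao \cite{Ca}. In
that case Chow and Liao \cite{CL} recently avoided Yau's estimate by using
Bamler's entropy estimates.

We omit the first stage, and in the second we compare the potential at two
points of the same fibre. The Maximum Principle then bounds the metric in terms
of the largest fibre oscillation, which is not yet under control. However, on
the fibre where this oscillation is attained, the bound is uniform wherever the
potential is close to its minimum. Averaging over one small ball then bounds the
oscillation itself.

Deducing a zeroth order estimate from a second order one is an old idea, present
already in \cite{Y1}. The closest precedents are due to Weinkove \cite[\S4]{W}
and Tosatti-Weinkove \cite[\S3]{TW}, who showed on a fixed manifold, by Moser
iteration, that a Laplacian bound of the form $Ce^{A(\varphi-\inf\varphi)}$
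controls the oscillation of $\varphi$. As in \cite{TW} and in B{\l}ocki's
work \cite{Bl}, we play a set of definite measure near the minimum against an
integral bound. Two-point maximum principles are also a standard device; see the
survey \cite{An}. What we add is the two-point estimate along the fibres, and
the observation that it can be closed on a single fibre by the mean value
inequality alone.

\section{Some Preliminary Estimates}

The material in this section is standard. We include the proofs so that the
whole argument can be checked here.

\vspace{0.1in}

\noindent{\bf Convention:} a constant is \emph{uniform} if it depends only on the
fibration, $\omega_0$ and $\omega_\Sigma$. The letter $C$ stands for positive
uniform constants, not always the same. We write
$\Delta=\Tr_{\omega_t}\iddbar$ and $\square=\partial_t-\Delta$. The Maximum
Principle is applied on $X\times[0,T]$ with $T$ arbitrary: at a local maximum of
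$q$ with $t>0$ one has $\square q\geq0$.

\vspace{0.1in}

By \eqref{class} and the $\partial\bar\partial$-lemma, there is a volume form
$\Omega$ with $\iddbar\log\Omega=\omega_\infty$ and $\int_X\Omega=1$. Define $f$
and $\varphi=\varphi_t$ by
\begin{equation}\label{MA}
f=\log\frac{\omega_t^n}{e^{-rt}\Omega},\qquad
\partial_t\varphi+\varphi=f,\qquad \varphi_0=0 .
\end{equation}
Then $\iddbar f=-\Ric(\omega_t)-\omega_\infty$. Hence
$\omega_t-\hat\omega_t-\iddbar\varphi$ is annihilated by $\partial_t+1$. It
vanishes at $t=0$, so
\[
\omega_t=\hat\omega_t+\iddbar\varphi .
\]
Since $\omega_\infty\geq0$ has constant rank $n-r$, the eigenvalues of
$\hat\omega_t$ with respect to $\omega_0$ are $e^{-t}$, taken $r$ times, and
$n-r$ numbers in $[C^{-1},C]$. Thus, for a uniform $K$,
\begin{equation}\label{reference}
C^{-1}e^{-rt}\Omega\leq\hat\omega_t^n\leq Ce^{-rt}\Omega,
\qquad \omega_\infty\leq K\hat\omega_t .
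\end{equation}

We recall the parabolic Schwarz lemma \cite{Y2, ST1}. Let $G$ be a holomorphic
map from $X$ to a K\"ahler manifold $(Y,\eta)$ whose bisectional curvature is at
most $\kappa\geq0$, and put $S=\Tr_{\omega_t}G^*\eta$. The Chern-Lu formula and
\eqref{KRF} give
\begin{align*}
\Delta S&\geq|\nabla\partial G|^2+\langle\Ric(\omega_t),G^*\eta\rangle
-\kappa S^2,\\
\partial_tS&=\langle\Ric(\omega_t),G^*\eta\rangle+S .
\end{align*}
As $|\partial S|^2\leq S|\nabla\partial G|^2$, it follows that
\begin{equation}\label{schwarz}
\square\log S\leq\kappa S+1\qquad\text{wherever } S>0 .
\end{equation}
We use this for $\pi$ and for the identity map to $(X,\omega_0)$, with one
uniform $\kappa$.

The first lemma is due to Song and Tian \cite{ST1, ST2}; see also
\cite[\S2]{FZ}.

\begin{lemma}\label{basic}
Let $\tau=\Tr_{\omega_t}\hat\omega_t$. On $X\times[0,\infty)$ we have
\begin{enumerate}[(i)]
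\item $|\varphi|\leq C$;
\item $\partial_t\varphi\leq C$ and $\omega_t^n\leq C\hat\omega_t^n$;
\item $\square\varphi\geq\frac12\tau-C$;
\item $\Tr_{\omega_t}\omega_\infty\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a maximum of $\varphi$ with $t>0$ we have $\partial_t\varphi\geq0$ and
$\omega_t\leq\hat\omega_t$, so $\varphi\leq f\leq C$ by \eqref{MA} and
\eqref{reference}. A minimum is treated in the same way.

(ii) From $\partial_tf=r-n-\Tr_{\omega_t}\Ric(\omega_t)$ and
$\Delta\varphi=n-\tau$ we get
\[
\square f=\Tr_{\omega_t}\omega_\infty-n+r,\qquad
\square\varphi=f-\varphi-n+\tau .
\]
So $\square(f-K\varphi)\leq C-Kf$, and $f\leq C$ at a maximum of $f-K\varphi$.
By (i), $f\leq C$ everywhere, which gives both claims.

(iii) The arithmetic-geometric mean inequality gives
$(\tau/n)^n\geq\hat\omega_t^n/\omega_t^n\geq C^{-1}e^{-f}$. Hence
$f\geq-n\log\tau-C\geq-\frac12\tau-C$. Insert this in the formula for
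$\square\varphi$.

(iv) We may assume $r<n$. Then $S=\Tr_{\omega_t}\omega_\infty$ satisfies
$0<S\leq K\tau$, so \eqref{schwarz} and (iii) give
$\square\big(\log S-2K(\kappa+1)\varphi\big)\leq C-S$. Thus $S\leq C$ at a
maximum of this quantity, and then everywhere by (i).
\end{proof}

The rest of this section concerns only the fixed metrics. There is a uniform
$L\geq1$ such that every point of $X$ is the centre of an \emph{adapted chart}.
By this we mean holomorphic coordinates
\[
(z,\xi)\in\{|z|<1\}\times\{|\xi|<1\}\subset\C^{n-r}\times\C^r,
\qquad\pi(z,\xi)=z,
\]
in which lengths for $\omega_0$ and for $\omega_\Sigma$ agree with Euclidean
lengths up to a factor $L$. Indeed, it suffices to translate and dilate finitely
many submersion charts.

On a fibre $F$, let $d$ be the intrinsic distance of $\omega_0|_F$, and let
$M_\rho w(x)$ be the average of a function $w$ over the ball
$B(x,\rho)\subset F$ with respect to $\omega_0^r$. Since $\pi$ is a smooth fibre
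bundle over a compact base, the $d$-diameters of the fibres are at most a
uniform constant $D$.

\begin{lemma}\label{mean}
Let $w\geq0$ be a smooth function on a fibre $F$ with $\iddbar w\leq\omega_0|_F$,
and suppose that $w(p)=0$. Then for $0<\rho\leq1/(6L)$,
\begin{enumerate}[(i)]
\item $M_\rho w(p)\leq C\rho^2$;
\item $M_\rho w\leq C_\rho$ on $F$, where $C_\rho$ depends only on $\rho$ and
uniform constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $d(x,y)\leq2\rho$. The ball $B(y,\rho)$ has volume at least
$C^{-1}\rho^{2r}$, and it lies in $\{|\xi|<3L\rho\}$ in an adapted chart centred
at $x$. The function $w-C|\xi|^2$ is superharmonic in $\xi$, so the Euclidean
mean of $w$ over $\{|\xi|<3L\rho\}$ is at most $w(x)+C\rho^2$. As $w\geq0$,
\[
M_\rho w(y)\leq C\big(w(x)+\rho^2\big).
\]
Taking $x=y=p$ gives (i). If $d(y',y)\leq\rho$, we can take $x\in B(y',\rho)$
with $w(x)\leq M_\rho w(y')$, and obtain $M_\rho w(y)\leq C(M_\rho w(y')+1)$.
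Every point of $F$ is reached from $p$ in at most $D/\rho+1$ such steps, which
gives (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $T>0$. We measure how far the potential lies below its maximum on the fibre
by setting
\[
v(x,t)=\max_{\pi(y)=\pi(x)}e^t\big(\varphi_t(y)-\varphi_t(x)\big)\geq0,
\qquad N=\max_{X\times[0,T]}v .
\]
The maximum $N$ is attained, because
$Z=\{(x,y)\in X\times X:\pi(x)=\pi(y)\}$ is compact. We first estimate the
metric in terms of $N-v$, and then use this estimate to bound $N$.

\begin{lemma}\label{twopoint}
There are uniform constants $b\geq1$ and $C$ such that on $X\times[0,T]$,
\begin{equation}\label{key}
C^{-1}e^{-b(N-v)}\hat\omega_t\leq\omega_t\leq Ce^{b(N-v)}\hat\omega_t .
\end{equation}
\end{lemma}

\begin{proof}
Put $A=2\kappa+2$, and let $(x_0,y_0,t_0)$ be a maximum point on $Z\times[0,T]$
of
\[
Q(x,y,t)=\log\big(e^{-t}\Tr_{\omega_t}\omega_0\big)(x)
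+Ae^t\big(\varphi_t(y)-\varphi_t(x)\big).
\]
We claim that $e^{-t}\Tr_{\omega_t}\omega_0\leq C$ at $(x_0,t_0)$. This is clear
if $t_0=0$, so let $t_0>0$.

Take an adapted chart centred at $y_0$. For $x$ near $x_0$, let $\sigma(x)$ be
the point with coordinates $(\pi(x),0)$. The map $\sigma$ is holomorphic, with
$\pi\circ\sigma=\pi$, $\sigma(x_0)=y_0$ and
$\sigma^*\hat\omega_t\leq L^4\omega_\infty$. Since $\sigma^*\omega_t\geq0$,
Lemma \ref{basic}(ii) and (iv) give
\[
\square(\varphi\circ\sigma)
=(\partial_t\varphi)\circ\sigma
+\Tr_{\omega_t}\big(\sigma^*\hat\omega_t-\sigma^*\omega_t\big)\leq C .
\]
The function $q(x,t)=Q(x,\sigma(x),t)$ has a local maximum at $(x_0,t_0)$. Using
\eqref{schwarz}, Lemma \ref{basic}(i) and (iii), and
$e^t\tau\geq\Tr_{\omega_t}\omega_0$, we find at this point
\begin{align*}
0\leq\square q
&\leq\kappa\,\Tr_{\omega_t}\omega_0
+Ae^t\big(\varphi\circ\sigma-\varphi
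+\square(\varphi\circ\sigma)-\square\varphi\big)\\
&\leq\kappa\,\Tr_{\omega_t}\omega_0+Ae^t\big(C-\tfrac12\tau\big)\\
&\leq ACe^t-\Tr_{\omega_t}\omega_0 .
\end{align*}
This proves the claim.

It follows that $Q\leq C+AN$ on $Z\times[0,T]$. Maximizing over $y$ gives
$e^{-t}\Tr_{\omega_t}\omega_0\leq Ce^{A(N-v)}$, and so $\tau\leq Ce^{A(N-v)}$ by
Lemma \ref{basic}(iv). The eigenvalues of $\omega_t$ with respect to
$\hat\omega_t$ are at least $1/\tau$, and their product is at most $C$ by Lemma
\ref{basic}(ii). Each is therefore at most $C\tau^{n-1}$, and \eqref{key} holds
with $b=nA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $(p,t)\in X\times[0,T]$ with $v(p,t)=N$. We fix this time $t$ and restrict
all functions and forms to the fibre $F$ through $p$. There
$v=e^t(\max_F\varphi_t-\varphi_t)$ is smooth and vanishes somewhere, and
$e^t\hat\omega_t=\omega_0$. Hence
\begin{equation}\label{v}
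\iddbar v=\omega_0-e^t\omega_t\leq\omega_0 .
\end{equation}
Consider
\[
h=1-e^{-b(N-v)} .
\]
Then $h\geq0$ and $h(p)=0$. By \eqref{v} and \eqref{key},
\begin{align*}
\iddbar h
&=-be^{-b(N-v)}\big(\iddbar v+b\sqrt{-1}\,\partial v\wedge\bar\partial v\big)\\
&\leq be^{-b(N-v)}e^t\omega_t\leq C_1\omega_0 ,
\end{align*}
where $C_1$ is uniform because the two exponential factors cancel. By Lemma
\ref{mean}(i) applied to $h/C_1$, we can fix a uniform $\rho$ with
$M_\rho h(p)\leq\frac12$. By Lemma \ref{mean}(ii) applied to $v$, we then have
$M_\rho v(p)\leq C$.

Since $0\leq v\leq N$ and $se^{-bs}\leq1$ for $s\geq0$,
\[
N=v+(N-v)h+(N-v)e^{-b(N-v)}\leq v+Nh+1 .
\]
Averaging over $B(p,\rho)$ gives $N\leq C+\frac12N$. So $N$ is bounded
independently of $T$, and \eqref{key} becomes
$C^{-1}\hat\omega_t\leq\omega_t\leq C\hat\omega_t$ on $X\times[0,\infty)$.

In particular, $\omega_t\leq Ce^{-t}\omega_0$ along the fibres and
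$\omega_t\geq C^{-1}e^{-t}\omega_0$ on $X$. The $\omega_0$-diameter of a fibre is
at most $D$, and an adapted chart shows that it is at least $1/L$. The bounds for
$\diam_t(\pi^{-1}(z))$ follow, whether distances are measured in the fibre or in
$X$.
\end{proof}

\section{Remarks}

Two estimates that precede the theorem in \cite{FZ} now come out of it. The
bound on $N$ says that $\varphi_t$ oscillates by at most $Ce^{-t}$ on every
fibre, which is \cite[Lemma 2.4]{FZ}. The lower bound for $\partial_t\varphi$ in
\cite[Lemma 2.1]{FZ}, which we never used, follows from Theorem \ref{main},
\eqref{MA}, \eqref{reference} and Lemma \ref{basic}(i).

If $\Sigma$ is a point, then $\sigma$ is constant and Lemma \ref{basic}(iv) is
empty. Since $e^t\omega_t$ is the unnormalized flow at time $e^t-1$, the argument
gives Cao's uniform metric bound \cite{Ca} for $c_1(X)=0$, again from the Maximum
Principle and the mean value inequality.

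We used the compactness of $\Sigma$ and the absence of singular fibres to find
the maximum points of $Q$ and $v$, and to have uniform adapted charts. The local
estimate away from singular fibres outlined in \cite[\S6]{FZ} is a separate
statement, and it is not reproved here.

\end{document}
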